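\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newenvironment{ex}{\begin{trivlist}\item[]{\it Example:}}{\end{trivlist}}
\newenvironment{contex}{\begin{trivlist}\item[]{\it Example (cont'd):}}{\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[]{\it Remark.}}{\end{trivlist}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\scB}{{\EuScript B}}
\newcommand{\scM}{{\EuScript M}}
\newcommand{\scP}{{\EuScript P}}
\newcommand{\w}{\omega}
\newcommand{\wt}{\widetilde{\omega}}
\newcommand{\lam}{\lambda}

\begin{document}
\title[First integrals and B\"acklund transformations]
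{Parametric B\"acklund Transformations: A Short Proof of the Integrable Subsystem Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clelland and Ivey gave a condition on the invariants of a parametric
B\"acklund transformation which forces both underlying Monge-Amp\`ere
systems to have an integrable characteristic subsystem. We prove their
theorem by constructing one function and then fixing the parameter.
Neither derived flags nor formulas for the derivatives of the invariants
are needed. The argument applies near every point, and it extends to a
weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This paper concerns the characteristics of hyperbolic Monge-Amp\`ere
equations that are linked by a one-parameter family of B\"acklund
transformations. We start with an example which displays the idea of the
proof.

\begin{ex}
Take two copies of the sine-Gordon equation $z_{xy}=\frac12\sin 2z$, with
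jet coordinates $(x,y,z,p,q)$ and $(\bar x,\bar y,\bar z,\bar p,\bar q)$.
Fix a constant $\epsilon$, and for $\lam\ne0$ impose the relations
\begin{equation}\label{SG}
\begin{aligned}
\bar x&=x+\epsilon\lam, &\qquad p-\bar p&=\lam\sin(z+\bar z),\\
\bar y&=y, & q+\bar q&=\lam^{-1}\sin(z-\bar z).
\end{aligned}
\end{equation}
This is the classical B\"acklund transformation followed by a translation.
The function $x$ is constant along one family of characteristics of the
first equation. If $\epsilon\neq 0$, it is not a function of the barred
variables alone. But it becomes one as soon as $\lam$ is fixed, and it is
then constant along one family of characteristics of the second equation.
\end{ex}

We now give the general definitions. All objects are smooth, and braces
denote the span of a list of forms.

A {\em hyperbolic Monge-Amp\`ere system} $\I$ on a 5-manifold $\scM$ is an
ideal of differential forms generated locally by $\theta$,
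$\eta^1\wedge\eta^2$ and $\eta^3\wedge\eta^4$, where
$(\theta,\eta^1,\dots,\eta^4)$ is a coframe with
\[ d\theta\equiv\eta^1\wedge\eta^2+\eta^3\wedge\eta^4 \mod\theta. \]
Its {\em characteristic systems} are $\{\theta,\eta^1,\eta^2\}$ and
$\{\theta,\eta^3,\eta^4\}$. A {\em first integral} of a Pfaffian system is
a function whose differential is a nowhere zero section of that system. By
the Frobenius theorem, having a first integral is locally the same as
containing a one-dimensional integrable subsystem.

\begin{defn}\label{BT}
Let $(\scM_1,\I_1)$ and $(\scM_2,\I_2)$ be hyperbolic Monge-Amp\`ere
systems with contact forms $\theta_1,\theta_2$. A {\em B\"acklund
transformation} is a 6-dimensional submanifold
$\scB\subset\scM_1\times\scM_2$ on which
\begin{enumerate}
\item the projections $\pi_1,\pi_2$ are submersions, with $\theta_2$
nonzero on the fibers of $\pi_1$ and $\theta_1$ nonzero on those of $\pi_2$;
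\item modulo $\theta_1,\theta_2$, the 2-forms of each $\I_i$ span
$\{d\theta_1,d\theta_2\}$.
\end{enumerate}
A {\em parametric B\"acklund transformation} is a 7-dimensional submanifold
$\scP\subset\scM_1\times\scM_2\times\R$ on which the last coordinate $\lam$
is a submersion whose level sets, the {\em slices} $\scB_\lam$, are
B\"acklund transformations.
\end{defn}

This is the setting of Clelland and Ivey \cite{CI05}. (The transversality
conditions are implicit in the coframes used there; compare
\cite[Defn.~1.1]{CI09}.) They attach three $\R^2$-valued invariants $B,C,E$
to each of the two characteristic families. Their main general result
\cite[Thm.~2]{CI05} says that if $B$ and $E$ are multiples of $C$, and at
least two of the three are nonzero, then the corresponding characteristic
systems of both $\I_1$ and $\I_2$ contain one-dimensional integrable
subsystems.

Their proof has two parts. A brief rank argument produces an integrable
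1-form $\w^1$ belonging to a characteristic system of $\I_1$. We keep that
argument, in a form that needs no connection forms. Most of their work
concerns $\I_2$, for which they pass to a modified form
$\wt^1=\w^1+D_2\,d\lam$, where $D_2$ is a further invariant. To study it
they compute the differentials of five torsion coefficients, obtain two
identities among the new coefficients that appear, and examine the first
and second derived systems. They then treat two cases, on open sets where
the second derived system has constant rank.

We will see that none of this is needed. As in the example, we write $\w^1$
as a multiple of $df$ and restrict $f$ to a single slice, where it descends
to $\scM_1$ and to $\scM_2$ for the same reason. The only outside result
used is the Frobenius theorem for one 1-form.

The descent of a function along a submersion is of course standard. For
transformations without a parameter, Clelland \cite[\S3]{C02} uses it when
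both $C$-vectors vanish. Clelland and Ivey \cite[\S3.1]{CI13} later
constructed common independent variables for such transformations,
assuming that suitable integrable subsystems exist, and Hu \cite{Hu} gives
a related criterion for a class of rank two transformations. Our
contribution is the observation that descent from one slice completes the
proof of the parametric theorem. We know of no earlier proof of that
theorem besides the one in \cite{CI05}.

The invariants are defined in \S\ref{coframes} and the theorem is proved in
\S\ref{main}. In \S\ref{further} we weaken its hypothesis and recover its
corollary.

\section{Adapted coframes and their invariants}\label{coframes}
The invariants below are those of \cite[\S2]{CI05}; we derive them in order
to be self-contained. Let $\calC_{i1},\calC_{i2}$ be the characteristic
systems of $\I_i$. In this section we use the same symbols for their
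pullbacks to $\scP$. Put $\zeta=d\lam$, $\calK=\{\theta_1,\theta_2,\zeta\}$
and $\calR_i=\pi_i^*T^*\scM_i$. Condition (1) of Definition \ref{BT} gives
\begin{equation}\label{split}
T^*\scP=\calR_1\oplus\{\theta_2,\zeta\}=\calR_2\oplus\{\theta_1,\zeta\}.
\end{equation}
By condition (2), $\I_1$ and $\I_2$ induce the same pencil of 2-forms
modulo $\calK$. It has exactly two decomposable members up to scale, so we
may number the characteristic systems so that
$\calC_{1j}+\calK=\calC_{2j}+\calK$ for $j=1,2$.

The bundles $\calC_{1j}$ and $\calC_{2j}+\{\zeta\}$ have ranks 3 and 4, and
their sum $\calC_{1j}+\calK$ has rank 5. Their intersection therefore has
rank 2. Choose local bases
\[
\calW=\calC_{11}\cap(\calC_{21}+\{\zeta\})=\{\w^1,\w^2\},\qquad
\calC_{12}\cap(\calC_{22}+\{\zeta\})=\{\wt^3,\wt^4\}.
\]
By \eqref{split}, both intersections meet $\calK$ trivially. Hence
\begin{equation}\label{chars}
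\begin{aligned}
\calC_{11}&=\{\theta_1,\w^1,\w^2\}, &\qquad
\calC_{21}&\equiv\{\theta_2,\w^1,\w^2\}\mod\zeta,\\
\calC_{12}&=\{\theta_1,\wt^3,\wt^4\}, &
\calC_{22}&\equiv\{\theta_2,\wt^3,\wt^4\}\mod\zeta,
\end{aligned}
\end{equation}
and $(\zeta,\theta_1,\theta_2,\w^1,\w^2,\wt^3,\wt^4)$ is a coframe on $\scP$.

For $i=1,2$, the form $\w^i$ is a linear combination of sections of
$\calC_{11}$ pulled back from $\scM_1$. So $d\w^i$ lies in
$\Lambda^2\calR_1$ modulo $\calC_{11}$; that is, it is a multiple of
$\wt^3\wedge\wt^4$ modulo $\theta_1,\w^1,\w^2$. The same reasoning for
$\scM_2$, together with $d\zeta=0$, shows that it is a multiple of
$\wt^3\wedge\wt^4$ modulo $\zeta,\theta_2,\w^1,\w^2$. Thus any other
monomial occurring in $d\w^i$ modulo $\calW$ contains $\theta_1$ and one of
$\theta_2,\zeta$, and
\begin{equation}\label{streq}
d\w^i\equiv B_i\,\theta_1\wedge\theta_2+C_i\,\wt^3\wedge\wt^4
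+E_i\,\zeta\wedge\theta_1 \mod\calW .
\end{equation}
This defines the vectors $B=[B_1\ B_2]$, $C=[C_1\ C_2]$ and $E=[E_1\ E_2]$.

A change of basis in $\calW$ acts on all three vectors by the same matrix.
Rescaling $\theta_1,\theta_2,\zeta$, or changing the basis $\wt^3,\wt^4$,
multiplies each by a nonzero scalar. So their vanishing and their linear
dependence do not depend on the coframe. The sections of the $G$-structure
in \cite{CI05} yield coframes of this kind, with extra scaling
normalizations that we will not need.

Interchanging $\scM_1$ with $\scM_2$, and also the two characteristic
families, gives a second triple of vectors. Up to sign, these are the
vectors $[B_3\ B_4]$, $[C_3\ C_4]$, $[E_3\ E_4]$ of \cite{CI05}.

\begin{contex}
For \eqref{SG}, let $\theta_1=dz-p\,dx-q\,dy$, let $\theta_2$ be its barred
counterpart, and put $u=z+\bar z$. We may take
\begin{align*}
\w^1&=dx, & \w^2&=dp-\tfrac12\sin(2z)\,dy-\lam\cos u\;\theta_1,\\
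\wt^3&=dy, & \wt^4&=dq-\tfrac12\sin(2z)\,dx-\lam^{-1}\cos(z-\bar z)\,\theta_1.
\end{align*}
Then $B_1=C_1=E_1=0$ and
\[ B_2=-\lam\sin u,\qquad C_2=-\lam\cos u,\qquad
E_2=\epsilon\lam\bar p\sin u-\cos u. \]
\end{contex}

\section{Characteristic systems and their first integrals}\label{main}

\begin{thm}[Clelland--Ivey]\label{intthm}
Suppose that at every point of $\scP$ the vectors $B$ and $E$ are multiples
of $C$, and at least two of $B,C,E$ are nonzero. Then $\calC_{11}$ and
$\calC_{21}$ both contain one-dimensional integrable subsystems. More
precisely, for every $m\in\scP$ and $i=1,2$, the system $\calC_{i1}$ has a
first integral on a neighborhood of $\pi_i(m)$ in $\scM_i$.

The same hypothesis on $[B_3\ B_4]$, $[C_3\ C_4]$, $[E_3\ E_4]$ gives the
same conclusion for $\calC_{12}$ and $\calC_{22}$.
\end{thm}

\begin{proof}
By symmetry it suffices to prove the first assertion.

{\it Step 1: $\calW$ has a first integral near $m$.}
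The hypothesis forces $C\ne0$, so we may take $C_2\w^1-C_1\w^2$ as the
first member of a new basis $\w^1,\w^2$ of $\calW$. In this basis
$B_1=C_1=E_1=0$, and \eqref{streq} reads
\[
d\w^1\equiv0,\qquad
d\w^2\equiv\theta_1\wedge(B_2\theta_2-E_2\zeta)+C_2\,\wt^3\wedge\wt^4
\mod\calW.
\]
Here $C_2\neq0$ and $(B_2,E_2)\ne(0,0)$, so $d\w^2$ is nowhere decomposable
modulo $\calW$. Write $d\w^1=\alpha\wedge\w^2+\beta\wedge\w^1$ and
differentiate, obtaining
\[ \alpha\wedge d\w^2\equiv0\mod\calW. \]
A 2-form whose wedge product with a nonzero 1-form vanishes is
decomposable. Hence $\alpha\in\calW$, and so $\w^1\wedge d\w^1=0$. By the
Frobenius theorem, $\{\w^1\}=\{df\}$ for a function $f$ defined near $m$.

{\it Step 2: $f$ descends from a slice to both $\scM_1$ and $\scM_2$.}
Restrict everything to the slice $\scB$ through $m$. There $df$ is still
nonzero, since $\w^1$ is independent of $\zeta$. Since $\zeta=0$ on $\scB$,
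\eqref{chars} shows that $df$ lies in $\pi_i^*\calC_{i1}$ for both $i=1$
and $i=2$. In particular, $df$ vanishes along the fibers of each submersion
$\pi_i:\scB\to\scM_i$. Therefore, near $m$,
\[ f|_{\scB}=f_1\circ\pi_1=f_2\circ\pi_2 \]
for functions $f_i$ defined near $\pi_i(m)$. As $\pi_i^*$ is injective on
covectors, $df_i$ is a nowhere zero section of $\calC_{i1}$.
\end{proof}

\begin{rem}
The conclusion is local, as it is in \cite{CI05}, but the line bundle
$\{\w^1\}$ is defined on all of $\scP$: its sections are those sections of
$\calW$ that are closed modulo $\calW$. By Step 2, the line it determines
in $T^*\scM_i$ is locally constant along each fiber of
$\pi_i:\scB\to\scM_i$. If these fibers are connected, we obtain an
integrable subsystem of $\calC_{i1}$ on the whole of $\pi_i(\scB)$.
\end{rem}

\section{Further Results}\label{further}
\subsubsection*{Zeros of the $C$-vector}
In the sine-Gordon example, the hypothesis of Theorem \ref{intthm} fails
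where $\cos u=0$. The next statement covers those points too. It also
covers the reading of \cite[Thm.~2]{CI05} in which linear dependence on $C$
is allowed to hold because $C$ vanishes.

\begin{prop}\label{weak}
Suppose that at every point of $\scP$ the pairs $B,C$ and $E,C$ are
linearly dependent, and $B,E$ are not both zero. Then $\calW$ has a first
integral near every point, and the conclusion of Theorem \ref{intthm} holds
for $\calC_{11}$ and $\calC_{21}$.
\end{prop}

\begin{proof}
Suppose $C=0$ on a nonempty open set. As in \cite[Prop.~2.1]{CI05}, we
differentiate \eqref{streq} there and obtain
\[ d\theta_1\wedge(B_i\theta_2-E_i\zeta)\equiv0\mod\theta_1,\w^1,\w^2. \]
Modulo these forms, $d\theta_1$ is a nonzero multiple of
$\wt^3\wedge\wt^4$. So $B=E=0$, a contradiction. Thus the open set $U$
where $C\ne0$ is dense.

Given $m\in\scP$, let $V$ be one of $B,E$ that is nonzero near $m$, and put
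$\w=V_2\w^1-V_1\w^2$ there. At points of $U$ this is a nonzero multiple of
$C_2\w^1-C_1\w^2$, so $\w\wedge d\w=0$ by Step 1. By continuity this
equation holds on a full neighborhood of $m$. Hence $\{\w\}=\{df\}$ near
$m$, and Step 2 applies unchanged.
\end{proof}

Conversely, the dependence condition is necessary for $\calW$ to have a
first integral $f$, since choosing $\w^1=df$ in \eqref{streq} gives
$B_1=C_1=E_1=0$.

\subsubsection*{Common first integrals}
By \eqref{chars} there is a unique vector $D=[D_1\ D_2]$ such that, on $\scP$,
\[ \pi_2^*\calC_{21}=\{\theta_2,\ \w^1+D_2\zeta,\ \w^2-D_1\zeta\}. \]
The following contains \cite[Cor.~7.1]{CI05}, where the assumption $D\ne0$
is tacit. The other characteristic family is again covered by symmetry.

\begin{cor}
Suppose that at every point $D$ is nonzero and perpendicular to $B$, $C$
and $E$, and that $B,E$ are not both zero. Then
$\pi_1^*\calC_{11}\cap\pi_2^*\calC_{21}$ has a first integral near every
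point of $\scP$.
\end{cor}

\begin{proof}
The three vectors lie in the line $D^\perp$, so the proof of Proposition
\ref{weak} gives an integrable form
$\w=V_2\w^1-V_1\w^2\in\pi_1^*\calC_{11}$. Since $D\cdot V=0$, we also have
\[ \w=V_2(\w^1+D_2\zeta)-V_1(\w^2-D_1\zeta)\in\pi_2^*\calC_{21}. \qedhere \]
\end{proof}

\section*{Concluding Remarks}
\begin{itemize}
\item One can see why $\wt^1=\w^1+D_2\zeta$ is harder to work with than
$\w^1$. Locally $f$ is the pullback of a function $F$ on $\scM_2\times\R$,
and $\wt^1$ is a multiple of $dF-F_\lam\,d\lam$. This form is integrable
exactly when the foliation of $\scM_2$ by level sets of $F(\cdot,\lam)$ is
independent of $\lam$. The theorem asks only for one such foliation, so
there is no need to compare different values of $\lam$.
\item The proof of Theorem \ref{intthm} works for any number of parameters
$\lam^1,\dots,\lam^k$. In \eqref{streq} one replaces $E_i\,\zeta$ by
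$\sum_a E_i^a\,d\lam^a$. The hypothesis becomes that $B,E^1,\dots,E^k$ are
multiples of $C$ and are not all zero.
\end{itemize}

\end{document}
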